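\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\Fb}{\overline F}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\widetilde\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf A coupling proof of the limit theorem for the two-parameter tail
empirical process of Long Memory Stochastic Volatility time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

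\begin{document}
\maketitle

\begin{abstract}
Betken, Giraudo and Kulik showed that the two-parameter tail empirical process
of a Long Memory Stochastic Volatility time series with leverage converges either
to a Brownian sheet or to a multiple of a Hermite process, depending on the
threshold. We give a short proof of their theorem. A coupling replaces the noise
by Pareto noise and alters only a negligible number of exceedances. After this
replacement the excesses are exactly independent and identically distributed,
whatever the volatility does. The Brownian sheet then comes from Donsker's
theorem for uniform random variables and Doob's inequality. No chaining and no
martingale central limit theorem are needed, and some of the original
assumptions can be dropped.
\end{abstract}

\section{Introduction and motivation}

Financial returns have heavy tails, and their volatility is persistent. To decide
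whether the tail index of such a series has changed, one compares estimates
computed from initial segments of the sample. This requires joint control of the
number of exceedances as a function of the level and of the length of the
segment. For stochastic volatility models with long memory, that control is
provided by the main theorem of \citet{BGK}, on which their change-point tests
rest. The purpose of this article is to prove that theorem in a simpler way.

\subsection{Tail empirical process}

Let $X_j$, $j\in\mathbb N$, be stationary with tail function
$\Fb(x)=\PP(X_1>x)$, regularly varying with index $-\alpha<0$. Throughout, the
thresholds $u_n$ satisfy
\[
u_n\to\infty,\qquad k_n:=n\Fb(u_n)\to\infty .
\]
The two-parameter tail empirical process is
\[
e_n(s,t):=\frac1{k_n}\sum_{j=1}^{\lfloor nt\rfloor}\1\{X_j>u_ns\}-ts^{-\alpha},
\qquad s\in[1,\infty],\ t\in[0,1].
\]
For the model defined below, the one-parameter process obtained by fixing $t=1$
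was studied by \citet{KS} without leverage and by \citet{BIK} with leverage.
Two-parameter results for observations with a deterministic, time-varying scale
are due to \citet{EHZ} and, under serial dependence, to \citet{BJ}.

The only earlier proof of the two-parameter theorem for the present model that we
know of is that of \citet{BGK}. As in the one-parameter case, it splits $e_n$
into a martingale and a long-range dependent part. Most of the work goes into the
martingale. Its finite-dimensional limits are found by a martingale central limit
theorem, and its tightness is obtained by chaining, with Freedman's inequality
and a bound on the conditional variance at every link of the chain.

\subsection{Long Memory Stochastic Volatility model}

The model goes back to \citet{BCL}. We use the version of \citet{BGK}.

\begin{definition}\label{def:model}
Let $(\eps_j,\xi_j)$, $j\in\mathbb Z$, be independent, identically distributed
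(i.i.d.) random vectors with $\xi_j$ standard normal. Let
$\sum_{i\ge1}c_i^2=1$, and let $\sigma\ge0$ be a measurable function that does
not vanish almost everywhere. Put
\[
X_j=\sigma(Y_j)\eps_j,\qquad Y_j=\sum_{i=1}^\infty c_i\xi_{j-i}.
\]
We call $X_j$, $j\in\mathbb N$, a Long Memory Stochastic Volatility (LMSV) time
series if $\Cov(Y_1,Y_{h+1})\sim h^{-D}L_\gamma(h)$ as $h\to\infty$, for some
$D\in(0,1)$ and some slowly varying function $L_\gamma$.
\end{definition}

The two coordinates of $(\eps_j,\xi_j)$ may be dependent, so the noise can
influence later volatilities. This is called leverage. It rules out the usual
device of conditioning on the whole volatility sequence.

Let $H_i$ be the $i$-th Hermite polynomial. For a function $\Psi$ with
$\E[\Psi^2(Y_1)]<\infty$, put $J_i(\Psi):=\E[\Psi(Y_1)H_i(Y_1)]$. The Hermite
rank of $\Psi$ is the smallest $r\ge1$ with $J_r(\Psi)\ne0$. If $rD<1$, then
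\[
d_{n,r}^2:=\Var\Big(\sum_{j=1}^nH_r(Y_j)\Big)
\sim\frac{2\,r!}{(1-rD)(2-rD)}\,n^{2-rD}L_\gamma^r(n),
\]
and in particular $d_{n,r}/n\to0$.

\subsection{Method of proof and related work}

The proof has three steps.
\begin{enumerate}
\item We couple $\eps_j$ with an exactly Pareto variable. The expected number of
exceedances that are altered is negligible. This single first-moment bound
handles the second-order behavior of the tail for all $s$ and $t$ at once.
\item With Pareto noise, the relative excesses over a threshold are i.i.d., even
under leverage. The volatility only determines when they occur. The martingale
part is therefore an i.i.d.\ empirical process read at a random time, plus a
multiple of the centered number of exceedances.
\item These two terms are dependent. We avoid finding their joint limit by
starting from a lower threshold, which is exceeded $K$ times as often. The second
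term is then of order $K^{-1/2}$, and the limit of the first is within the same
order of a Brownian sheet. Finally we let $K\to\infty$.
\end{enumerate}

The separate tools are known. The split into a martingale and a long-range
dependent part is taken from \citet{KS}, \citet{BIK} and \citet{BGK}. Maximal
coupling is classical; see \citet{Lindvall}. For approximations of extremes in
total variation see \citet{Reiss}. The closest precedent for the first step is
\citet{BDV}, who use maximal coupling with a Pareto limit model in a regression
problem with independent observations. The second step combines the familiar
independence of peaks over a threshold with the optional skipping argument of
\citet{Doob}; see also \citet{SYY}. Random changes of time are treated in
\citet{Billingsley}. Our contribution is to combine these tools with the third
step, so that no tightness estimate for dependent exceedances is required.

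\subsection{Organisation of the paper}

Section~\ref{sec:main} states the assumptions and the theorem, and
Section~\ref{sec:proofs} contains the proof. The Appendix proves a short estimate
on regular variation. It also derives the sequential form of Donsker's theorem
from the ordinary one, so that no two-parameter limit theorem is taken for
granted. No result of \citet{BGK} or \citet{KS} is used.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}[Main assumptions]\label{ass:main}
The sequence $X_j$, $j\in\mathbb N$, is an LMSV time series. The noise satisfies
$\Fb_\eps(x):=\PP(\eps_1>x)=x^{-\alpha}L(x)$ with $\alpha>0$ and $L$ slowly
varying. The Hermite rank $r$ of $\Psi:=\sigma^\alpha$ satisfies $rD<1$.
\end{assumption}

\begin{assumption}[Technical assumptions]\label{ass:tech}
\leavevmode
\begin{enumerate}[label=(TA.\arabic*),leftmargin=*]
\item\label{TA1} $L(x)=c\exp\big(\int_1^x\eta(v)v^{-1}dv\big)$ for $x\ge1$, where
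$\eta$ is measurable and $|\eta|\le C\eta^*$ for a bounded function $\eta^*$ that
is regularly varying with index $-\rho\le0$;
\item\label{TA2} $\eta^*(u_n)=o\big(d_{n,r}/n+k_n^{-1/2}\big)$;
\item\label{TA3} $\E\big[\sigma^{\alpha+\max\{\rho,\alpha\}+\epsilon}(Y_1)\big]<\infty$
for some $\epsilon>0$.
\end{enumerate}
\end{assumption}

\begin{remark}
\citet{BGK} assume in addition that $\E[1/\sigma(Y_1)]<\infty$, that $\eta$ is
regularly varying, that $\eta^*$ is decreasing and that $\eps_1$ is centered. None
of these conditions is needed here.
\end{remark}

\subsection{Convergence of the tail empirical process}

The following is Theorem~2.6 in the arXiv version of \citet{BGK}, without the
conditions just listed.

\begin{theorem}\label{thm:TEP}
Let Assumptions \ref{ass:main} and \ref{ass:tech} hold.
\begin{enumerate}
\item If $n/d_{n,r}=o(\sqrt{k_n})$, then
\[
\frac n{d_{n,r}}\,e_n(s,t)\Rightarrow
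\frac{s^{-\alpha}}{\E[\sigma^\alpha(Y_1)]}\,\frac{J_r(\Psi)}{r!}\,Z_{r,H}(t),
\]
where $Z_{r,H}$ is the standard Hermite process of order $r$ with $H=1-rD/2$.
\item If $\sqrt{k_n}=o(n/d_{n,r})$, then
\[
\sqrt{k_n}\,e_n(s,t)\Rightarrow B(s^{-\alpha},t),
\]
where $B$ is a standard Brownian sheet.
\end{enumerate}
In both cases the convergence holds in the Skorohod space
$D([1,\infty]\times[0,1])$, and also with respect to the supremum norm.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We work with the supremum norm $\|\cdot\|$. Thus $\zeta_n\Rightarrow\zeta$ means
that $\E[h(\zeta_n)]\to\E[h(\zeta)]$ for all bounded Lipschitz functionals $h$,
with outer expectations where necessary; see \citet[Chapter~1]{vdVW}. For
c\`adl\`ag processes with a continuous limit, this is equivalent to weak
convergence in the Skorohod space.

We mostly suppress the index $n$, and we write
\[
u=u_n,\quad k=k_n,\quad p=\Fb_\eps(u),\quad \delta=\eta^*(u),\quad
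\sigma_j=\sigma(Y_j),\quad m=\E[\sigma_1^\alpha]\in(0,\infty).
\]
By \ref{TA2}, $\delta\to0$. By \ref{TA3}, we can fix $\kappa\in(0,\alpha)$ such
that $\E[\sigma_1^\beta]<\infty$ for $\beta:=\alpha+\rho+\kappa$. We also fix
$\theta<1$ with $\theta\beta>\alpha+\rho$, and put $b:=u^\theta$. Constants $C$
do not depend on $n$, and $n$ is taken large enough.

\subsection{Reduction to Pareto noise}

Let $\mu$ be the law of $\eps_1$, and let $\mu_n$ be the Pareto law with tail
function $\min\{1,L(u)y^{-\alpha}\}$, $y>0$. Couple the two laws maximally: place
the mass $\mu\wedge\mu_n$ on the diagonal, and add the normalized product of the
remainders $(\mu-\mu_n)^+$ and $(\mu-\mu_n)^-$. A pair $(\eps,\teps)$ with this
joint law satisfies
\begin{equation}\label{eq:maximal}
\PP\big(\eps\ne\teps,\ \max\{\eps,\teps\}>y\big)\le|\mu-\mu_n|\big((y,\infty)\big).
\end{equation}
On an enlarged probability space, draw $\teps_j$ from its conditional law given
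$\eps_j$, using fresh randomness for each $j$. The triples
$(\eps_j,\teps_j,\xi_j)$, $j\in\mathbb Z$, are then i.i.d. Let $\F_j$ be
generated by those with index at most $j$, and define
\[
U_j:=L(u)\,\teps_j^{\,-\alpha},\qquad q_j:=p\,\sigma_j^\alpha\,\1\{\sigma_j\le b\}.
\]
The variable $U_j$ is uniform on $(0,1)$, $\F_j$-measurable and independent of
$\F_{j-1}$. The variables $\sigma_j$ and $q_j$ are $\F_{j-1}$-measurable, and
\begin{equation}\label{eq:small}
0\le q_j\le pb^\alpha=L(u)u^{-(1-\theta)\alpha}\to0 .
\end{equation}

\begin{lemma}\label{lem:coupling}
Let $A_j$ be the event that $\1\{X_j>us\}\ne\1\{U_j<s^{-\alpha}q_j\}$ for some
$s\in[1,\infty]$. Then
\[
\PP(A_j)\le C\delta\,\frac kn,\qquad
\E\Big|q_j-\frac kn\,\frac{\sigma_j^\alpha}m\Big|\le C\delta\,\frac kn .
\]
\end{lemma}

\begin{proof}
As a function of $u$, the product $p\delta$ is regularly varying with index
$-(\alpha+\rho)$. Hence $b^{-\beta}=o(p\delta)$. Markov's inequality and
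\eqref{eq:small} give
\begin{equation}\label{eq:trunc}
\PP(\sigma_j>b)\le Cb^{-\beta}=o(p\delta),\qquad
\E|q_j-p\sigma_j^\alpha|\le Cpb^{\alpha-\beta}=o(p\delta).
\end{equation}
If $\sigma_j\le b$, then $U_j<s^{-\alpha}q_j$ is equivalent to
$\sigma_j\teps_j>us$. In that case $A_j$ can occur only if $\sigma_j>0$,
$\eps_j\ne\teps_j$ and $\max\{\eps_j,\teps_j\}>u/\sigma_j$. Now condition on
$\sigma_j$, which is independent of $(\eps_j,\teps_j)$. By \eqref{eq:maximal} and
Lemma~\ref{lem:TV} in the Appendix,
\[
\PP(A_j)\le\PP(\sigma_j>b)+Cp\delta\,\E[1+\sigma_j^\beta]\le Cp\delta .
\]
Taking $s=1$ shows that $|\Fb(u)-\E[q_j]|\le Cp\delta$. With \eqref{eq:trunc},
this yields $|k/n-pm|\le Cp\delta$. In particular $p\le Ck/n$, which proves the
first claim. The expectation in the second claim is at most
$\E|q_j-p\sigma_j^\alpha|+|pm-k/n|\le Cp\delta$.
\end{proof}

\subsection{Decomposition of the tail empirical process}

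For $x,t\in[0,1]$, define the martingale part, the centered compensator and the
long-range dependent part by
\begin{gather*}
M_n(x,t):=\frac1{\sqrt k}\sum_{j\le nt}\big(\1\{U_j<xq_j\}-xq_j\big),\\
Q_n(t):=\frac1k\sum_{j\le nt}q_j-t,\qquad
R_n(t):=\frac1{nm}\sum_{j\le nt}\big(\Psi(Y_j)-m\big),
\end{gather*}
where the sums start at $j=1$. For all $s$ and $t$,
\[
\big|e_n(s,t)-k^{-1/2}M_n(s^{-\alpha},t)-s^{-\alpha}Q_n(t)\big|
\le\frac1k\sum_{j\le n}\1_{A_j},
\]
and
\[
|Q_n(t)-R_n(t)|\le\frac1k\sum_{j\le n}\Big|q_j-\frac kn\,\frac{\sigma_j^\alpha}m\Big|+\frac1n .
\]
The right-hand sides do not depend on $(s,t)$. By Lemma~\ref{lem:coupling}, their
expectations are $O(\delta+1/n)$. Therefore, uniformly on
$[1,\infty]\times[0,1]$,
\begin{equation}\label{eq:decomp}
e_n(s,t)=k^{-1/2}M_n(s^{-\alpha},t)+s^{-\alpha}R_n(t)+O_P(\delta+1/n).
\end{equation}

\subsection{The long-range dependent part}

As in \citet{BGK}, this part is covered by the non-central limit theorem of
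\citet{Taqqu}; see also \citet[Chapter~5]{PT}. That theorem states that if
$\E[\Psi^2(Y_1)]<\infty$ and $\Psi$ has Hermite rank $r<1/D$, then
$d_{n,r}^{-1}\sum_{j\le nt}(\Psi(Y_j)-\E[\Psi(Y_1)])$ converges weakly in
$D[0,1]$ to the continuous process $(J_r(\Psi)/r!)Z_{r,H}$. The moment condition
holds by \ref{TA3}, so
\begin{equation}\label{eq:LRD}
\frac n{d_{n,r}}R_n\Rightarrow\frac{J_r(\Psi)}{m\,r!}Z_{r,H}.
\end{equation}
In particular $\|R_n\|\to0$ in probability. Together with the bound on $Q_n-R_n$
and Lemma~\ref{lem:coupling}, this gives
\begin{equation}\label{eq:LLN}
\|Q_n\|\to0\ \text{ in probability},\qquad \sum_{j\le n}\E[q_j]\le2k .
\end{equation}

\subsection{The martingale part}

\begin{proposition}\label{prop:mart}
$M_n\Rightarrow B$ on $[0,1]^2$, where $B$ is a standard Brownian sheet.
\end{proposition}

The proof uses nothing about the $q_j$ except their predictability,
\eqref{eq:small} and \eqref{eq:LLN}. The dependence is removed by the following
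form of optional skipping.

\begin{lemma}\label{lem:skip}
Let $\pi_j\in[0,1]$, $j\ge1$, be $\F_{j-1}$-measurable, with $\pi_j=1$ for $j>n$.
Let $\tau_1<\tau_2<\cdots$ be the indices $j\ge1$ for which $U_j<\pi_j$. Then the
variables $V_i:=U_{\tau_i}/\pi_{\tau_i}$, $i\ge1$, are i.i.d.\ and uniform on
$(0,1)$.
\end{lemma}

\begin{proof}
All $\tau_i$ are finite, since every $j>n$ is selected. Put $\tau_0=0$. Fix
$i\ge1$ and an event $E$ determined by $V_1,\dots,V_{i-1}$. The event
$E_j:=E\cap\{\tau_{i-1}<j\le\tau_i\}$ belongs to $\F_{j-1}$. Hence, for
$y\in[0,1]$,
\[
\PP(E\cap\{V_i<y\})=\sum_{j\ge1}\PP(E_j\cap\{U_j<y\pi_j\})
=y\sum_{j\ge1}\E[\pi_j\1_{E_j}].
\]
The choice $y=1$ shows that the last sum equals $\PP(E)$.
\end{proof}

For i.i.d.\ uniform variables $V_i$, put
\[
\G_N(y,v):=\frac1{\sqrt N}\sum_{i\le Nv}\big(\1\{V_i<y\}-y\big),
\qquad y\in[0,1],\ v\ge0 .
\]
The sequential form of Donsker's theorem \citep{Mueller,BW} states that, as
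$N\to\infty$,
\begin{equation}\label{eq:Donsker}
\G_N(y,v)\Rightarrow\G(y,v):=B(y,v)-yB(1,v)\quad\text{on }[0,1]^2 .
\end{equation}
A short derivation is included in Section~\ref{app:Donsker}.

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
Fix $K\ge1$. By \eqref{eq:small}, $Kq_j\le1$ for large $n$, so
Lemma~\ref{lem:skip} applies with $\pi_j=Kq_j$ for $j\le n$. Put
\[
\nu(t):=\sum_{j\le nt}\1\{U_j<Kq_j\},\qquad
W(t):=\nu(t)-K\sum_{j\le nt}q_j,\qquad N:=\lceil2Kk\rceil .
\]
For $x\le1$, every index with $U_j<xq_j$ is selected. Thus
$\sum_{j\le nt}\1\{U_j<xq_j\}=\sum_{i\le\nu(t)}\1\{V_i<x/K\}$, and we obtain the
identity
\begin{equation}\label{eq:key}
M_n(x,t)=\sqrt{\frac Nk}\;\G_N\Big(\frac xK,\frac{\nu(t)}N\Big)
+\frac x{K\sqrt k}\,W(t).
\end{equation}

The process $W$ is a martingale with
$\E[W^2(1)]\le K\sum_{j\le n}\E[q_j]\le2Kk$. Doob's inequality gives
$\E\|W\|\le2\sqrt{2Kk}$. Hence the supremum norm of the last term in
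\eqref{eq:key} has expectation at most $3/\sqrt K$.

The same bound and \eqref{eq:LLN} show that
\[
\frac{\nu(t)}N=\frac{W(t)}N+\frac{Kk}N\big(t+Q_n(t)\big)\longrightarrow\frac t2
\]
in probability, uniformly in $t$. Since $\G$ is continuous, \eqref{eq:Donsker}
implies that $\G_N$ is asymptotically uniformly equicontinuous in probability. We
may therefore replace $\nu(t)/N$ by $t/2$ in \eqref{eq:key}, with a uniform error
$o_P(1)$. This requires no independence between $\nu$ and the $V_i$.
Consequently, the first term on the right of \eqref{eq:key} converges weakly to
\[
\sqrt{2K}\,\G\Big(\frac xK,\frac t2\Big)
=\sqrt{2K}\,B\Big(\frac xK,\frac t2\Big)-x\sqrt{\frac2K}\,B\Big(1,\frac t2\Big).
\]
By scaling, $\sqrt{2K}B(x/K,t/2)$ is a standard Brownian sheet. By Doob's
inequality, the supremum norm of the other term has expectation at most
$2/\sqrt K$. For every bounded functional $h$ with Lipschitz constant $1$, it
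follows that
\[
\limsup_{n\to\infty}\big|\E[h(M_n)]-\E[h(B)]\big|\le\frac5{\sqrt K}.
\]
The left-hand side does not depend on $K$, so it is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TEP}}

Let $a_n:=\min\{n/d_{n,r},\sqrt k\}$. Then $a_n\delta\to0$ by \ref{TA2}, and
$a_n/n\le n^{-1/2}$. Hence \eqref{eq:decomp} gives, uniformly on
$[1,\infty]\times[0,1]$,
\[
a_ne_n(s,t)=\frac{a_n}{\sqrt k}\,M_n(s^{-\alpha},t)
+\frac{a_nd_{n,r}}n\,s^{-\alpha}\,\frac n{d_{n,r}}R_n(t)+o_P(1).
\]
By Proposition~\ref{prop:mart} and \eqref{eq:LRD}, both $M_n$ and
$(n/d_{n,r})R_n$ converge weakly, so their norms are $O_P(1)$. In the first case
of the theorem, $a_n=n/d_{n,r}$ for large $n$ and $a_n/\sqrt k\to0$, so the limit
comes from \eqref{eq:LRD}. In the second case, $a_n=\sqrt k$ for large $n$ and
$a_nd_{n,r}/n\to0$, so the limit is $B(s^{-\alpha},t)$. The convergence holds in
the supremum norm, and therefore also in $D([1,\infty]\times[0,1])$. \qed

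\section{Appendix}

\subsection{Second-order regular variation}

The next lemma is a total variation counterpart of Lemmas~4.1 and~4.2 in
\citet{KS}. The notation is that of Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:TV}
For large $n$ and all $v\in(0,b]$,
\[
|\mu-\mu_n|\big((u/v,\infty)\big)\le Cp\delta\,(1+v^\beta).
\]
\end{lemma}

\begin{proof}
By \ref{TA1}, $L$ is locally absolutely continuous on $[1,\infty)$, and
$|yL'(y)|\le C\Lambda(y)$ almost everywhere, where $\Lambda:=\eta^*L$ is
regularly varying with index $-\rho$. Potter's bound
\citep[Theorem~1.5.6]{BGT} states that
$\Lambda(uz)\le2\Lambda(u)\max\{z^{-\rho+\kappa},z^{-\rho-\kappa}\}$ whenever $u$
and $uz$ exceed a fixed constant. Put
$\phi(z):=\max\{z^\kappa,z^{-\rho-\kappa}\}$. Since $u/b\to\infty$, we get for
$z\ge1/b$ (almost everywhere in the first inequality)
\[
|uzL'(uz)|\le C\Lambda(u)\phi(z),\qquad
|L(uz)-L(u)|\le C\Lambda(u)\Big|\int_1^z\frac{\phi(w)}w\,dw\Big|
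\le C\Lambda(u)\phi(z).
\]
For large $n$ we have $u/b\ge\max\{1,L(u)^{1/\alpha}\}$. On $(u/b,\infty)$, the
signed measure $\mu-\mu_n$ then has the density
$y^{-\alpha-1}\{\alpha(L(y)-L(u))-yL'(y)\}$. Substituting $y=uz$ and using
$u^{-\alpha}\Lambda(u)=p\delta$ and $\kappa<\alpha$, we obtain
\[
|\mu-\mu_n|\big((u/v,\infty)\big)
\le Cp\delta\int_{1/v}^\infty z^{-\alpha-1}\phi(z)\,dz
\le Cp\delta\Big(\frac1{\alpha-\kappa}+\frac{v^\beta}\beta\Big).\qedhere
\]
\end{proof}

\subsection{The sequential form of Donsker's theorem}\label{app:Donsker}

Statement \eqref{eq:Donsker} is textbook material
\citep[Theorem~2.12.1]{vdVW}. For completeness, we recall how a standard blocking
argument reduces it to two classical facts about
$S_l(y):=\sum_{i\le l}(\1\{V_i<y\}-y)$. The first is Donsker's theorem, that
$l^{-1/2}S_l$ converges weakly to a Brownian bridge. The second is the inequality
$\PP(\|S_l\|>z\sqrt l)\le Ce^{-2z^2}$ of \citet{DKW}, which gives
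$\E\|S_l\|^4\le Cl^2$.

Fix an integer $\ell\ge1$ and put $v_\ell:=\lfloor\ell v\rfloor/\ell$. The
sequence $\|S_l\|^4$, $l\ge1$, is a submartingale. Doob's inequality, applied on
each of the $\ell$ time blocks, gives
\[
\PP\Big(\sup_{y,v\in[0,1]}|\G_N(y,v)-\G_N(y,v_\ell)|>\epsilon\Big)
\le\ell\,\frac{C(N/\ell+1)^2}{\epsilon^4N^2}
\longrightarrow\frac C{\epsilon^4\ell}\qquad(N\to\infty).
\]
The increments of $\G_N$ over the $\ell$ blocks are independent. Donsker's
theorem, applied to each of them, yields
$\G_N(y,v_\ell)\Rightarrow\G(y,v_\ell)$. Since $\G$ is continuous, letting
$\ell\to\infty$ proves \eqref{eq:Donsker}.

\begin{thebibliography}{99}

\bibitem[Betken et~al.(2023)]{BGK}
Betken, A., Giraudo, D., and Kulik, R. (2023).
Change-point tests for the tail parameter of long memory stochastic volatility
time series. {\em Statistica Sinica}, 33:2017--2039.
References in the text are to the version arXiv:2006.02667 (2020).

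\bibitem[Bickel and Wichura(1971)]{BW}
Bickel, P.~J. and Wichura, M.~J. (1971).
Convergence criteria for multiparameter stochastic processes and some
applications. {\em Ann. Math. Statist.}, 42:1656--1670.

\bibitem[Bilayi-Biakana et~al.(2019)]{BIK}
Bilayi-Biakana, C., Ivanoff, G., and Kulik, R. (2019).
The tail empirical process for long memory stochastic volatility models with
leverage. {\em Electron. J. Stat.}, 13:3453--3484.

\bibitem[Billingsley(1999)]{Billingsley}
Billingsley, P. (1999).
{\em Convergence of Probability Measures}, 2nd edition. Wiley.

\bibitem[Bingham et~al.(1987)]{BGT}
Bingham, N.~H., Goldie, C.~M., and Teugels, J.~L. (1987).
{\em Regular Variation}. Cambridge University Press.

\bibitem[Bobbia et~al.(2020)]{BDV}
Bobbia, B., Dombry, C., and Varron, D. (2020).
Extreme quantile regression in a proportional tail framework. arXiv:2002.01740.

\bibitem[Breidt et~al.(1998)]{BCL}
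Breidt, F.~J., Crato, N., and de~Lima, P. (1998).
The detection and estimation of long memory in stochastic volatility.
{\em J. Econometrics}, 83:325--348.

\bibitem[B\"ucher and Jennessen(2022)]{BJ}
B\"ucher, A. and Jennessen, T. (2022).
Statistics for heteroscedastic time series extremes. arXiv:2204.09534.

\bibitem[Doob(1936)]{Doob}
Doob, J.~L. (1936). Note on probability. {\em Ann. of Math.}, 37:363--367.

\bibitem[Dvoretzky et~al.(1956)]{DKW}
Dvoretzky, A., Kiefer, J., and Wolfowitz, J. (1956).
Asymptotic minimax character of the sample distribution function and of the
classical multinomial estimator. {\em Ann. Math. Statist.}, 27:642--669.

\bibitem[Einmahl et~al.(2016)]{EHZ}
Einmahl, J.~H.~J., de~Haan, L., and Zhou, C. (2016).
Statistics of heteroscedastic extremes.
{\em J. R. Stat. Soc. Ser. B}, 78:31--51.

\bibitem[Kulik and Soulier(2011)]{KS}
Kulik, R. and Soulier, P. (2011).
The tail empirical process for long memory stochastic volatility sequences.
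{\em Stochastic Process. Appl.}, 121:109--134.

\bibitem[Lindvall(1992)]{Lindvall}
Lindvall, T. (1992). {\em Lectures on the Coupling Method}. Wiley.

\bibitem[M\"uller(1970)]{Mueller}
M\"uller, D.~W. (1970). On Glivenko--Cantelli convergence.
{\em Z. Wahrsch. Verw. Gebiete}, 16:195--210.

\bibitem[Pipiras and Taqqu(2017)]{PT}
Pipiras, V. and Taqqu, M.~S. (2017).
{\em Long-Range Dependence and Self-Similarity}. Cambridge University Press.

\bibitem[Reiss(1989)]{Reiss}
Reiss, R.-D. (1989).
{\em Approximate Distributions of Order Statistics}. Springer.

\bibitem[Simons et~al.(2002)]{SYY}
Simons, G., Yao, Y.-C., and Yang, L. (2002).
Doob, Ignatov and optional skipping. {\em Ann. Probab.}, 30:1933--1958.

\bibitem[Taqqu(1979)]{Taqqu}
Taqqu, M.~S. (1979).
Convergence of integrated processes of arbitrary Hermite rank.
{\em Z. Wahrsch. Verw. Gebiete}, 50:53--83.

\bibitem[van~der Vaart and Wellner(1996)]{vdVW}
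van~der Vaart, A.~W. and Wellner, J.~A. (1996).
{\em Weak Convergence and Empirical Processes}. Springer.

\end{thebibliography}

\end{document}
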